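\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainlower}{Theorem \ref{lower}}
\newtheorem*{mainupper}{Theorem \ref{upper}}
\newtheorem*{mainsharp}{Theorem \ref{sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

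\title[Sharp bounds for rank jumps in codimension 2]
{Sharp Bounds for Rank Jumps of Codimension 2 $A$-Hypergeometric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_A$ be a codimension 2 toric ideal with $q+3\geq 4$ minimal generators.
We prove that the holonomic rank of the $A$-hypergeometric system
$H_A(\beta)$ exceeds $\vol(A)$ by less than $c_q\vol(A)$, where
$c_q=(F_1F_q+\cdots+F_qF_1)/F_{q+2}$ and the $F_k$ are the Fibonacci numbers.
We also give a lower bound for the rank at each parameter. It is exact when
$q=1$, and it shows that the constant $c_q$ is optimal for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the Weyl algebra on $x_1,\dots,x_n,\partial_1,\dots,\partial_n$,
and let $\theta$ be the vector of operators $\theta_i=x_i\partial_i$. Fix a
$d\times n$ integer matrix $A$ whose first row is $(1,\dots,1)$ and whose
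columns generate $\Z^d$. Its {\em toric ideal}
\[ I_A=\langle \partial^u-\partial^v : u,v\in\N^n,\ Au=Av\rangle
\subset \C[\partial] \]
has codimension $n-d$. The degree of $I_A$ is the normalized volume $\vol(A)$
of the convex hull of the columns of $A$. For $\beta\in\C^d$, the
{\em $A$-hypergeometric system} $H_A(\beta)$ of Gel'fand, Kapranov and
Zelevinsky \cite{GKZ} is the left ideal of $D$ generated by $I_A$ and the
entries of $A\theta-\beta$. Its {\em holonomic rank} counts the linearly
independent holomorphic solutions near a general point. We write
\[ \jump(\beta)=\rank(H_A(\beta))-\vol(A) . \]
This number is never negative. It vanishes for generic $\beta$, and for all
$\beta$ if $I_A$ is Cohen Macaulay \cite{A,GKZ,SST}. The parameters where it
is positive form the {\em exceptional set} $\cE(A)$. The first codimension in
which this set can be nonempty is $2$, and there Matusevich proved the
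following.

\begin{theorem}[{\cite[Theorems 4.8 and 4.9]{Mat}}]
\label{source}
If $n-d=2$ and $I_A$ is not Cohen Macaulay, then $\jump(\beta)\geq 1$ on an
explicit affine space of dimension $n-4$.
\end{theorem}

The last section of \cite{Mat} exhibits a jump of size $2$ on that space. It
also asks for a sharp bound on the size of rank jumps, noting that the
question is open even in codimension $2$.

Much has been learned since then. Matusevich, Miller and Walther \cite{MMW}
described $\cE(A)$ by local cohomology in every codimension, and showed that
it is empty only in the Cohen Macaulay case. Okuyama \cite{Oku} and Berkesch
\cite{Ber} gave combinatorial formulas for the rank, but these involve
alternating sums and do not readily yield bounds. The general estimate
$\rank(H_A(\beta))\leq 2^{2d}\vol(A)$ is in \cite{SST}, and
Fern\'andez-Fern\'andez \cite{Fer} showed that exponential growth in $d$ does
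occur. Sharp bounds are known in small dimension: the jump is at most $1$ if
$d=2$ \cite{CDD}, and less than $\vol(A)$ if $d=3$ \cite{BF2}. A sharp bound
is also known for the special class of simple parameters \cite{BF1}.

\medskip

In this article we replace Theorem \ref{source} by a two-sided estimate,
valid for all $d$ and all $\beta$, and we show that the upper bound is sharp.
Let $n-d=2$, and suppose that $I_A$ is not Cohen Macaulay. By work of Peeva
and Sturmfels \cite{PS}, $I_A$ has $q+3$ minimal generators, where $q\geq 1$
is the number of its {\em syzygy quadrangles}. To each quadrangle $e$ we
attach four products of linear polynomials on the plane $A\theta=\beta$, and
we let $\lambda_e(\beta)$ be the number of their common zeros, counted with
multiplicity (Construction \ref{construction}). Our first result is:

\begin{mainlower}
For every $\beta\in\C^d$,
\[ \rank(H_A(\beta))\geq \vol(A)+\sum_e \lambda_e(\beta) . \]
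If $q=1$, equality holds for every $\beta$.
\end{mainlower}

Theorem \ref{source} corresponds to one common zero for one quadrangle. To
state the upper bound, let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci
numbers, and put
\[ c_q=\frac{F_1F_q+F_2F_{q-1}+\cdots+F_qF_1}{F_{q+2}} . \]
The first values are $\frac12,\frac23,1,\frac54,\frac{20}{13}$, and
$c_q/q\to(5-\sqrt5)/10$. Our main results are:

\begin{mainupper}
Let $I_A$ have codimension $2$ and $q+3\geq 4$ minimal generators. Then, for
every $\beta\in\C^d$,
\[ \rank(H_A(\beta))<(1+c_q)\vol(A) . \]
\end{mainupper}

\begin{mainsharp}
For every $q\geq 1$, the supremum of $\rank(H_A(\beta))/\vol(A)$ over all
$A$ and $\beta$ as in Theorem \ref{upper} is $1+c_q$.
\end{mainsharp}

A codimension $2$ toric ideal with at most three generators is Cohen Macaulay
\cite{PS}. We therefore obtain the optimal ratio of rank to volume in
codimension $2$ for each number of generators.

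\medskip

Section \ref{background} reviews the resolution of Peeva and Sturmfels. In
Section \ref{lowersection} we combine it with the duality of \cite{MMW} to
express the jump as the rank of an explicit module, and we deduce Theorem
\ref{lower}. Theorems \ref{upper} and \ref{sharp} are proved in Section
\ref{uppersection}. Section \ref{examples} contains examples and some
questions that remain.

\section{Syzygy Quadrangles}
\label{background}

From now on $n-d=2$. Let $B=(b_{ik})$ be an $n\times 2$ matrix whose columns
are a basis of $\ker_{\Z}(A)$. Its rows $b_1,\dots,b_n$ form a {\em Gale
diagram} of $A$. They add up to zero and generate $\Z^2$. We regard them as
linear forms on $\R^2$.

We compare different Gale diagrams by means of the trivalent tree $\cF$ dual
to the Farey tessellation (see \cite[First Lecture]{Con}). An {\em edge} of
$\cF$ is a basis $\{g,h\}$ of $\Z^2$, and its two {\em vertices} are the
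triples $\{g,h,g+h\}$ and $\{g,h,g-h\}$. All vectors here are taken up to
sign. For $e=\{g,h\}$ and a linear form $b$, put
\[ \mu_b(e)=\min(|b(g)|,|b(h)|), \qquad \mu_i(e)=\mu_{b_i}(e) . \]
The signs of $b(g)$ and $b(h)$ sort the forms with $\mu_b(e)>0$ into the four
{\em quadrants} of $e$.

The points $g$ and $h$ cut the real projective line into two open arcs. Each
vertex $t$ of $e$ has its third vector in one of them, and we say that $b$ is
{\em on the $t$-side of $e$} if the kernel of $b$ lies in that arc. Thus each
side consists of two opposite quadrants. For instance, $b$ is on the side of
$\{g,h,g-h\}$ exactly when $b(g)b(h)>0$. Along a path in $\cF$ the arcs lying
ahead are nested, and hence so are their quadrants. An edge {\em separates}
two forms if they are on different sides of it. The edges separating two
given rows form a path, possibly empty.

For a lattice polygon $P\subset\R^2$, let $u_P\in\Z^n$ have coordinates
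$\max_P b_i$. Neither $Au_P$ nor the coordinate sum $\deg P$ of $u_P$ changes
when $P$ is translated. Up to translation, an edge $e=\{g,h\}$ determines the
parallelogram $Q=\conv(0,g,h,g+h)$, and a vertex $t=\{g,h,g-h\}$ determines
two triangles, $T=\conv(0,g,h)$ and $-T$. We set
\[ \delta_t=|\deg T-\deg(-T)| . \]
Each of the four triangles belonging to the two vertices of $e$ is obtained
by deleting a corner of $Q$. This gives four {\em corner monomials}, one for
each quadrant of $e$. For the triangle $T$ above, the corner monomial is
\[ m_{T,e}=\partial^{u_Q-u_T}
=\prod_{i\,:\,b_i(g)>0,\ b_i(h)>0}\partial_i^{\mu_i(e)} . \]
The two corner monomials $m_{\pm T,e}$ of $e$ at $t$ involve exactly the rows
on the $t$-side of $e$, and their degrees differ by $\delta_t$.

\begin{lemma}
\label{farey}
Let $e=\{g,h\}$, $e'$ and $e''$ be the edges at a vertex $t$.
\begin{enumerate}
\item Let $b$ be on the $t$-side of $e$, with absolute values $p\geq p'>0$ on
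the two vectors of $e$. If $p>p'$, exactly one of $e',e''$ has $b$ on its
side away from $t$. It is obtained by replacing the vector of value $p$ with
one of value $p-p'$. If $p=p'$, there is no such edge.
\item We have $|\det(b,b')|=|b(g)b'(h)|+|b(h)b'(g)|$, unless $b$ and $b'$ are
on the same side of $e$. In that case $|\det(b,b')|$ is the absolute
difference of the two terms.
\item Let $b_i$ be on the side of $e$ away from $t$. Then $\partial_i$
divides exactly two of the six corner monomials at $t$. These are
$m_{T,e'},m_{-T,e''}$ if $b_i$ is in one quadrant of that side, and
$m_{-T,e'},m_{T,e''}$ if it is in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=\{g,h,g-h\}$, $e'=\{g,g-h\}$ and $e''=\{h,g-h\}$. In (1) we may
assume that $b(g)=p$ and $b(h)=p'$. If $p>p'$, the edge in question is $e''$.
If $p=p'$, then $b$ vanishes on $g-h$. Part (2) is the expansion of the
determinant in the basis $g,h$.

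For (3), match $e,e',e''$ with the corners $0,g,h$ of $T=\conv(0,g,h)$, so
that each edge consists of the sides of $T$ at its corner. Then $\partial_i$
divides $m_{T,f}$ exactly when the corner of $f$ is the unique minimizer of
$b_i$ on $T$. It divides $m_{-T,f}$ exactly when that corner is the unique
maximizer. By hypothesis, either $b_i(g)<0<b_i(h)$ or $b_i(h)<0<b_i(g)$.
\end{proof}

Part (1) says that walking in $\cF$ towards the kernel of $b$ performs the
subtractive Euclidean algorithm on $(p,p')$. In the opposite direction, the
absolute value of $b$ on each new vector is the sum of the two old values.

\begin{definition}
An edge of $\cF$ is a {\bf syzygy quadrangle} if each of its four quadrants
contains a row of $B$.
\end{definition}

\begin{theorem}[{\cite[Sections 3--5]{PS}}]
\label{resolution}
The number $q$ of syzygy quadrangles is finite, and it is zero if and only if
$I_A$ is Cohen Macaulay. If $q\geq 1$, the quadrangles are the edges of a
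subtree $\cT\subset\cF$, and the minimal free resolution of
$\C[\partial]/I_A$ has the form
\[ 0\to L_3\to L_2\to L_1\to L_0 \]
with ranks $q$, $2q+2$, $q+3$, $1$. A basis of $L_3$ is given by the edges of
$\cT$, in degrees $Au_Q$. A basis of $L_2$ is given by the triangles of the
vertices of $\cT$, in degrees $Au_T$. The last differential sends $e$ to
$\sum\pm m_{T,e}\,T$, the sum being over the four triangles of $e$.
\end{theorem}

We assume $q\geq 1$ in the rest of the article.

\section{Construction of exceptional parameters from quadrangles}
\label{lowersection}

For each edge $e$ of $\cT$, fix a parallelogram $Q$ representing it and write
$u_e=u_Q$. Let $W_\beta$ be the right $D$-module with one generator $[e]$ for
each edge of $\cT$, subject to the relations
\begin{equation}
\label{relations}
[e]\cdot(A\theta-\beta+Au_e)=0, \qquad\qquad
\sum_{e}\pm\,[e]\cdot m_{T,e}=0 .
\end{equation}
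There is one relation of the second kind for each triangle $T$ of each vertex
of $\cT$. Its terms correspond to the edges of $\cT$ at that vertex, with the
signs of Theorem \ref{resolution}.

The next statement makes the duality for Euler--Koszul homology
\cite[Section 6]{MMW} explicit in codimension $2$. We give the argument in
order to fix the shifts.

\begin{proposition}
\label{dual}
For every $\beta$,
$\ \jump(\beta)=\dim_{\C(x)} W_\beta\otimes_{\C[x]}\C(x)$.
\end{proposition}

\begin{proof}
For $1\leq k\leq d$, define an endomorphism of the free left $D$-module
$D\otimes_{\C[\partial]}L_p$ by sending each basis element $\varepsilon$, of
degree $\alpha$, to $(A\theta-\beta+\alpha)_k\,\varepsilon$. These maps
commute with one another. They also commute with the differentials of
$L_\bullet$, because $\partial^u A\theta=(A\theta+Au)\partial^u$. Let
$K_\bullet$ be the total complex of their Koszul complexes. It is a complex
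of free modules of length $d+3=n+1$, quasi-isomorphic to the Euler--Koszul
complex of $\C[\partial]/I_A$. Its homology modules $\cH_p$ are holonomic,
and $\cH_0=D/H_A(\beta)$ \cite[Sections 4 and 5]{MMW}.

For a holonomic module $\cH$, the modules $\Ext^i_D(\cH,D)$ vanish when
$i\neq n$, and $\Ext^n_D(-,D)$ is a duality that preserves rank. Hence
\[ H^{n+p}(\Hom_D(K_\bullet,D))\cong\Ext^n_D(\cH_p,D) . \]
It follows that $\cH_p=0$ for $p\geq 2$. Moreover, the dual of $\cH_1$ is the
cokernel of the last map of $\Hom_D(K_\bullet,D)$, which is $W_\beta$.

Now tensor the Euler--Koszul complex with $\C(x)$ and filter it by order,
writing $\xi_i$ for the symbol of $\partial_i$. The associated graded complex
is the Koszul complex of the forms $\sum_i a_{ki}x_i\xi_i$ on
$\C(x)[\xi]/I_A$. These forms are a linear system of parameters (see
\cite{BGM}), so the Euler characteristic is the degree of $I_A$. That is,
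$\rank(\cH_0)-\rank(\cH_1)=\vol(A)$.
\end{proof}

\begin{construction}
\label{construction}
Let $e$ be a syzygy quadrangle. For $k=1,2,3,4$, put
\[ P_{e,k}=\prod_i\ \prod_{r=1}^{\mu_i(e)}\bigl(\theta_i-(u_e)_i+r\bigr), \]
where $i$ runs over the rows in the $k$-th quadrant of $e$. Define
\[ \lambda_e(\beta)=\dim_{\C}\ \C[\theta]\big/
\langle A\theta-\beta,\ P_{e,1},P_{e,2},P_{e,3},P_{e,4}\rangle . \]
\end{construction}

Rows in adjacent quadrants are linearly independent, so $\lambda_e(\beta)$ is
finite. Translating $Q$ only translates $\theta$ by a vector in the kernel of
$A$, so $\lambda_e(\beta)$ does not depend on the choice of $Q$.

\begin{theorem}
\label{lower}
For every $\beta\in\C^d$,
\[ \rank(H_A(\beta))\geq \vol(A)+\sum_e \lambda_e(\beta) . \]
If $q=1$, equality holds for every $\beta$.
\end{theorem}

\begin{proof}
Impose on $W_\beta$ the further relations $[e]\cdot m_{T,e}=0$ for all $T$
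and $e$. If $q=1$, they hold already. The quotient is a direct sum of cyclic
modules, one for each quadrangle.

Pass to the ring $\C[\theta]\otimes_{\C}\C(x)$ of operators with rational
coefficients. There a monomial $\partial^\mu$ generates the same right ideal
as $\partial^\mu x^\mu=\prod_i(\theta_i+1)\cdots(\theta_i+\mu_i)$. So the
summand of $e$ becomes $(\C[\theta]/J)\otimes_{\C}\C(x)$, where $J$ is
generated by four such products and the entries of $A\theta-\beta+Au_e$. The
substitution $\theta\mapsto\theta-u_e$ turns $J$ into the ideal of
Construction \ref{construction}. Now apply Proposition \ref{dual}.
\end{proof}

In particular, choose a row $i_k$ in each quadrant of $e$, and integers $r_k$
with $1\leq r_k\leq\mu_{i_k}(e)$. Then $Av$ is exceptional for every
$v\in\C^n$ such that $v_{i_k}=(u_e)_{i_k}-r_k$ for $k=1,\dots,4$. The choice
$r_1=\cdots=r_4=1$ gives the affine space of Theorem \ref{source}.

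\section{The size of the module $W_\beta$}
\label{uppersection}

Our strategy is to bound the rank of $W_\beta$ by a sum over pairs of rows,
plus a quadratic form in the numbers $\delta_t$. The volume has an expression
of the same shape, and we will compare the two piece by piece. We begin with
the volume.

\begin{lemma}
\label{volume}
With $t$ running over all vertices of $\cF$,
\[ 4\vol(A)=\sum_{i<j}|\det(b_i,b_j)|+\sum_t\delta_t^2 . \]
\end{lemma}

\begin{proof}
Let $e_0$ be the standard basis, and let $\epsilon_i$ be the sign of
$b_{i1}$. If $b_i$ and $b_j$ are on the same side of $e_0$ (we allow $i=j$),
put $\nu_{ij}=\min(|b_{i1}b_{j2}|,|b_{i2}b_{j1}|)$. Otherwise put
$\nu_{ij}=0$. The degree formula of Dickenstein and Sturmfels
\cite[Section 2]{DS} (see also \cite[Theorem 2.5]{DMS}) reads
\[ \vol(A)=d_1d_2-\sum_{i<j,\ \epsilon_i\epsilon_j=-1}\nu_{ij},
\qquad d_k=\tfrac12\sum_i|b_{ik}| . \]
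Lemma \ref{farey}(2) gives
$|b_{i1}b_{j2}|+|b_{i2}b_{j1}|=|\det(b_i,b_j)|+2\nu_{ij}$. Summing over all
$i$ and $j$, we get
$4d_1d_2=\sum_{i<j}|\det(b_i,b_j)|+\sum_{i,j}\nu_{ij}$, and hence
\[ 4\vol(A)=\sum_{i<j}|\det(b_i,b_j)|
+\sum_{i,j}\epsilon_i\epsilon_j\nu_{ij} . \]

For a vertex $t$, let $f_t$ be the edge at $t$ that leads towards $e_0$, with
$f_t=e_0$ for the two vertices of $e_0$. Let $R_t$ be the set of rows on the
$t$-side of $f_t$. The two quadrants of this side lie in opposite quadrants
of $e_0$, so $\delta_t=|\sum_{i\in R_t}\epsilon_i\mu_i(f_t)|$. It is
therefore enough to show that
\[ \sum_{t\,:\,i,j\in R_t}\mu_i(f_t)\mu_j(f_t)=\nu_{ij} . \]
We may assume that both rows are on the same side of $e_0$. Follow them away
from $e_0$ using Lemma \ref{farey}(1), and let $(p_1,p_2)$ and $(p_1',p_2')$
be their absolute values on the current basis. If $p_1-p_2$ and $p_1'-p_2'$
are both positive or both negative, the two rows continue along the same
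edge, and $\min(p_1p_2',p_2p_1')$ decreases by the current value of
$\mu_i\mu_j$. Otherwise this is the last term of the sum, and
$\min(p_1p_2',p_2p_1')$ equals $\mu_i\mu_j$. The sum telescopes to
$\nu_{ij}$.
\end{proof}

Next we explain the constants. A {\em matching} in a graph is a set of
pairwise disjoint edges, possibly empty. A path with $q$ edges has $F_{q+2}$
matchings, and $F_kF_{q+1-k}$ of them contain its $k$-th edge. So $c_q$ is
the average size of a matching in this path. We put $c_{-1}=c_0=0$.

\begin{lemma}
\label{increments}
The sequence $c_0,c_1,\dots$ is strictly increasing. We have
$c_{q+1}-c_q\geq\frac14$ for $q\geq 2$, and $c_{q+3}-c_q\leq 1$ for
$q\geq -1$.
\end{lemma}

\begin{proof}
Let $\Delta_q=c_q-c_{q-1}$ and $\rho_q=F_q/F_{q+2}$. Conditioning on the last
edge gives $c_q=(1-\rho_q)c_{q-1}+\rho_q(1+c_{q-2})$, that is,
$\Delta_q=\rho_q(1-\Delta_{q-1})$. Thus $\Delta_0,\dots,\Delta_3$ are
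$0,\frac12,\frac16,\frac13$. Since $\frac38\leq\rho_q\leq\frac25$ for
$q\geq 3$, induction yields $\frac14\leq\Delta_q\leq\frac13$ for all
$q\geq 3$. The three assertions follow.
\end{proof}

The next proof uses two known ideas. One is Hosoya's interpretation of
continuants as numbers of matchings in caterpillars \cite{Hos}. The other is
that paths maximize the average size of a matching among trees \cite{ARW}. We
prove the cases that we need.

\begin{lemma}
\label{fibonacci}
If each edge of a path $e_1,\dots,e_\ell$ in $\cF$ separates $b$ and $b'$,
then
\[ \sum_{k=1}^{\ell}\mu_b(e_k)\mu_{b'}(e_k)\leq c_\ell\,|\det(b,b')| . \]
\end{lemma}

\begin{proof}
Number the edges so that the path leads away from the kernel of $b$. Then
$e_{k+1}$ keeps one vector of $e_k$, and the value of $|b|$ on its new vector
is the sum of the two values on $e_k$. All these values are therefore linear
in the pair $(p_1,p_2)$ of values on $e_1$. For $k\geq 2$, the number
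$\mu_b(e_k)$ is the value on the vector shared with $e_{k-1}$. Write
$(p_1,p_2)$ as $\min(p_1,p_2)\cdot(1,1)$ plus a nonnegative multiple of
$(1,0)$ or $(0,1)$. By Lemma \ref{farey}(2), both sides of the inequality are
additive under this decomposition. The same applies to $b'$, starting from
$e_\ell$.

A pair of values $\{1,0\}$ contributes nothing to the sum until the vector of
value $0$ is dropped, and at that moment it becomes $\{1,1\}$. Since $c_\ell$
increases with $\ell$, we may pass to a subpath and assume that $|b|$ has
values $(1,1)$ on $e_1$ and $|b'|$ has values $(1,1)$ on $e_\ell$.

Let $G_k$ be the graph with edges $e_1,\dots,e_k$, whose nodes are the
vectors in these bases. Each edge is attached to the preceding one and brings
a new node. So $G_k$ is a {\em caterpillar}, that is, a path with some
pendant edges added.

We claim that for each node $g$ of $e_k$, the number of matchings of $G_k$
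that miss $g$ is $|b(g)|$. This is clear for $k=1$, where either node may be
called new. Assume it for $k$. The matchings of $G_k$ without $e_k$ are those
that miss its new node. Removing $e_k$ identifies the remaining matchings
with those that miss its old node. So $\mu_b(e_k)$ matchings of $G_k$ contain
$e_k$, and the number of all matchings of $G_k$ is the sum of the two values
of $|b|$ on $e_k$. This gives the claim for the new node of $e_{k+1}$. For
its old node neither side of the claim changes.

The same holds for $b'$ from the other end. It follows that
$\mu_b(e_k)\mu_{b'}(e_k)$ matchings of $G_\ell$ contain $e_k$. By Lemma
\ref{farey}(2), applied to $e_\ell$, the graph $G_\ell$ has $|\det(b,b')|$
matchings in all. We must therefore show that the average size of a matching
in a caterpillar with $\ell$ edges is at most $c_\ell$.

Let $M_G(z)$ count the matchings of a graph $G$ by size. For a nonzero
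polynomial $M$ with nonnegative coefficients, put $\av(M)=M'(1)/M(1)$. This
quantity is additive on products, and on a sum it is a weighted mean of its
values on the summands. For any node $v$ of $G$,
\begin{equation}
\label{deletion}
0\leq\av(M_G)-\av(M_{G-v})\leq 1 .
\end{equation}
This follows by induction from $M_G=M_{G-v}+z\sum_w M_{G-v-w}$, where $w$
runs over the neighbors of $v$.

Suppose that the caterpillar $G$ is not a path. Let $v$ be the first node of
valency at least $3$ along a longest path. Then $G$ consists of a path with
$a\geq 1$ edges ending at $v$, a pendant edge at $v$, and a remaining graph
$H$. Write $M_H=M_0+M_1$, where $M_0=M_{H-v}$. By (\ref{deletion}), we have
$\av(M_1)\geq\av(M_0)$. Move the pendant edge to the far end of the path with
$a$ edges. The result is a caterpillar $G'$ with fewer leaves. If $Z_j$
denotes the polynomial of the path with $j$ nodes, then
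\[ M_G=M_0Z_{a+2}+M_1Z_a,\qquad
M_{G'}=M_0Z_{a+2}+M_1Z_{a+1}=M_G+zM_1Z_{a-1} . \]
By Lemma \ref{increments},
\[ \av(zM_1Z_{a-1})=1+\av(M_1)+c_{a-2}\geq\av(M_1)+c_{a+1}\geq\av(M_G) . \]
Hence $\av(M_{G'})\geq\av(M_G)$. After finitely many such moves we reach a
path, whose average is $c_\ell$.
\end{proof}

We now turn to $W_\beta$. Choose a leaf of $\cT$ as its root, and picture the
root at the top. Each edge $e$ of $\cT$ has an upper vertex $t^+(e)$ and a
lower vertex $t^-(e)$. A row on the corresponding side of $e$ is said to be
{\em above} or {\em below} $e$. Put
\[ \alpha_e=\sum_{b_i\text{ above }e}\mu_i(e),\qquad
\omega_e=\sum_{b_i\text{ below }e}\mu_i(e) . \]
The {\em children} of $e$ are the two other edges of $\cF$ at $t^-(e)$. They
may or may not belong to $\cT$. From here on, valencies are taken in $\cT$.

A {\em descent} from $e$ is a random sequence $e=f_0,f_1,\dots,f_{r+1}$,
formed as follows. If $t^-(f_k)$ has valency $3$, we choose $f_{k+1}$
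uniformly among the two children of $f_k$ and continue. Otherwise we choose
$f_{k+1}$ uniformly among the children that are not in $\cT$, and stop. For
an edge $f$ of $\cT$, let $\pi(e,f)$ be the probability that a descent from
$e$ contains $f$. Thus $\pi(e,f)=2^{-k}$ if $f$ is $k\geq 0$ steps below $e$
and the $k$ vertices between them have valency $3$. In all other cases
$\pi(e,f)=0$.

\begin{proposition}
\label{estimate}
For every $\beta$ we have $4\jump(\beta)\leq\Sigma_1+\Sigma_2$, where
\[ \Sigma_1=\sum_{e,f}\pi(e,f)\,\alpha_e\,\omega_f,\qquad
\Sigma_2=\sum_{\substack{e,f\\ t^-(f)\text{ of valency }2}}
\pi(e,f)\,\delta_{t^+(e)}\,\delta_{t^-(f)} . \]
\end{proposition}

\begin{proof}
Filter $W_\beta\otimes\C(x)$ by order, placing $[e]$ in degree $-\deg Q$. The
relations of the second kind in (\ref{relations}) are homogeneous. The
symbols of those of the first kind say that $(x_i\xi_i)_i$ lies in the kernel
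of $A$, that is, $\xi_i=b_i(s)/x_i$ for new variables $s=(s_1,s_2)$. By
Proposition \ref{dual}, $\jump(\beta)$ is at most the dimension over $\C(y)$
of the graded $\C(y)[s]$-module presented by the relations of the second
kind, with $\partial_i$ replaced by $y_ib_i(s)$ and $y_i=1/x_i$. In each
degree, specializing $y$ to a point of $\C^n$ can only increase this
dimension.

Choose rows $i_+$ and $i_-$ in the two quadrants above the top edge of $\cT$.
Since quadrants are nested, they lie in the two quadrants above every edge of
$\cT$. For $\sigma\in\{+,-\}$, specialize $y_{i_\sigma}$ to $0$ and all other
$y_i$ to $1$. We obtain a $\C[s]$-module $N_\sigma$ with
\[ \jump(\beta)\leq\dim_{\C}N_\sigma . \]

One of the two corner monomials of $e$ at $t^+(e)$ becomes zero. Let
$U_e\in\C[s]$ be the image of the other. The root imposes the relation
$U_e[e]=0$ on the top edge. By Lemma \ref{farey}(3), the two relations at
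$t^-(e)$ become
\begin{equation}
\label{chain}
V_{e,e'}[e]=\pm\,U_{e'}[e'],
\end{equation}
one for each child $e'$ of $e$. Here the right side is zero if
$e'\notin\cT$, and the two forms $V_{e,e'}$ are the images of the two corner
monomials of $e$ at $t^-(e)$. Changing $\sigma$ replaces $U_e$ by the other
monomial at $t^+(e)$. By Lemma \ref{farey}(3) again, it also interchanges the
two forms $V_{e,e'}$. Therefore
\[ \deg U_e=\tfrac12(\alpha_e+\sigma\eta_e),\qquad
\deg V_{e,e'}=\tfrac12(\omega_e+\sigma\zeta_{e,e'}), \]
where $\eta_e=\pm\delta_{t^+(e)}$ and $\zeta_{e,e'}=\pm\delta_{t^-(e)}$ do
not depend on $\sigma$, and $\zeta_{e,e'}$ takes opposite values on the two
children.

Filter $N_\sigma$ by adding the generators one at a time, parents before
children. By (\ref{chain}), the cyclic subquotient generated by $[e]$ is
annihilated by $U_e$. Applying (\ref{chain}) along any descent from $e$, we
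see that it is also annihilated by
\[ \Pi_e=V_{f_0,f_1}V_{f_1,f_2}\cdots V_{f_r,f_{r+1}} . \]
The linear factors of $U_e$ are rows above $e$, and those of $\Pi_e$ are rows
below $e$. So these two binary forms are coprime, and the subquotient has
dimension at most $\deg U_e\cdot\deg\Pi_e$.

Now average over descents. Once a descent has reached $f$, the two children
of $f$ are equally likely, unless $t^-(f)$ has valency $2$. Hence the mean of
$\deg\Pi_e$ is $\frac12\bigl(\sum_f\pi(e,f)\omega_f+\sigma\Theta_e\bigr)$,
where $\Theta_e$ does not depend on $\sigma$ and
\[ |\Theta_e|\leq\sum_{t^-(f)\text{ of valency }2}\pi(e,f)\,\delta_{t^-(f)} . \]
For both signs we conclude that
\[ 4\jump(\beta)\leq\sum_e(\alpha_e+\sigma\eta_e)
\Bigl(\sum_f\pi(e,f)\omega_f+\sigma\Theta_e\Bigr) . \]
The mean of the two right sides is $\Sigma_1+\sum_e\eta_e\Theta_e$, which is
at most $\Sigma_1+\Sigma_2$.
\end{proof}

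\begin{theorem}
\label{upper}
Let $I_A$ have codimension $2$ and $q+3\geq 4$ minimal generators. Then, for
every $\beta\in\C^d$,
\[ \rank(H_A(\beta))<(1+c_q)\vol(A) . \]
\end{theorem}

\begin{proof}
By Lemma \ref{volume} and Proposition \ref{estimate}, it suffices to prove
\[ \Sigma_1<c_q\sum_{i<j}|\det(b_i,b_j)|
\qquad\text{and}\qquad \Sigma_2\leq c_q\sum_t\delta_t^2 . \]

Expand $\Sigma_1$ into terms $\pi(e,f)\mu_i(e)\mu_j(f)$, with $b_i$ above $e$
and $b_j$ below $f$. Let $\Phi_{ij}$ be the sum of the terms that belong to
the unordered pair $\{i,j\}$. In a nonzero term, all edges from $e$ to $f$
separate the two rows. The edges of $\cT$ that separate them form a path, say
of length $\ell$. By Lemma \ref{fibonacci}, the terms with $e=f$ add up to at
most $c_\ell|\det(b_i,b_j)|$.

Suppose that an edge $e$ occurs in a nonzero term of $\Phi_{ij}$ with
$f\neq e$. Then $\ell\geq 2$, and $e$ has one child on the separating path
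and another child in $\cT$ off that path. So there are at most $q-\ell$ such
edges $e$. Fix one, and name the rows so that $b_j$ is below it. Let
$m_0,m_1,\dots$ be the values of $\mu_j$ along the walk from $e$ towards the
kernel of $b_j$, and let $p,p'$ be the absolute values of $b_j$ on $e$. By
Lemma \ref{farey}(1), the sequence $m_k$ is nonincreasing, and its sum is
$p+p'-\gcd(p,p')$. Hence
\[ \sum_{k\geq 1}2^{-k}m_k\leq\frac{m_0+m_1}{4}+\frac14\sum_{k\geq 2}m_k
<\frac{p+p'}{4} . \]
Lemma \ref{farey}(2) gives $\mu_i(e)(p+p')\leq|\det(b_i,b_j)|$. So the terms
with this $e$ and $f\neq e$ add up to less than $\frac14|\det(b_i,b_j)|$. By
Lemma \ref{increments}, we have $c_\ell+(q-\ell)/4\leq c_q$ when
$\ell\geq 2$. In all cases, then,
\[ \Phi_{ij}\leq c_q|\det(b_i,b_j)| , \]
and the inequality is strict if $\ell<q$ and $\det(b_i,b_j)\neq 0$.

Some pair does give a strict inequality. Otherwise a fixed quadrangle would
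separate every two linearly independent rows. All rows would then lie on two
lines, whose primitive generators are in adjacent quadrants. These generators
have determinant at least $2$ in absolute value, by Lemma \ref{farey}(2).
This is impossible, because the rows generate $\Z^2$. The first inequality is
proved.

For $\Sigma_2$, apply $\delta\delta'\leq\frac12(\delta^2+\delta'^2)$ to each
term, and let $\kappa_t$ be the resulting coefficient of $\delta_t^2$. We
must check that $\kappa_t\leq c_q$. A descent contains at most one edge $f$
with $t^-(f)$ of valency $2$. So each edge $e$ of $\cT$ contributes at most
$\frac12$ to the coefficient of $t^+(e)$. This gives
$\kappa_t\leq\frac12=c_1$ in valency $1$. It gives $\kappa_t\leq 1=c_3$ in
valency $3$, which occurs only if $q\geq 3$.

Finally, let $t=t^-(f)$ have valency $2$, and let $h$ be the number of
vertices of valency $3$ in $\cT$. Then $q\geq 2h+2$, and
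\[ \kappa_t\leq\tfrac12+\tfrac12\sum_e\pi(e,f)
\leq\tfrac12+\tfrac12\bigl(1+\tfrac12+\cdots+2^{-h}\bigr) . \]
If $h\geq 2$, this is less than $\frac32<c_5$. If $h=1$, it is
$\frac54=c_4$. If $h=0$, it is $1=c_3$, which suffices unless $q=2$. When
$q=2$, the sum $\Sigma_2$ has a single term, so $\kappa_t=\frac12<c_2$.
\end{proof}

The lower bound of Theorem \ref{lower} is strong enough to show that the
constant cannot be improved.

\begin{theorem}
\label{sharp}
For every $q\geq 1$, the supremum of $\rank(H_A(\beta))/\vol(A)$ over all
$A$ and $\beta$ as in Theorem \ref{upper} is $1+c_q$.
\end{theorem}

\begin{proof}
Let $b=(1,-1)$ and $b'=(F_{q+1},F_q)$, so that $\det(b,b')=F_{q+2}$. Let the
rows of $B$ be $N$ copies of each of $b,-b,b',-b'$, together with $(1,0)$ and
$(-1,0)$. These rows add up to zero and generate $\Z^2$, so they form a Gale
diagram of a matrix $A$ as in the Introduction. We keep $q$ fixed and let
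$N\to\infty$. The diagram is centrally symmetric, so all $\delta_t$ vanish,
and Lemma \ref{volume} gives
\[ \vol(A)=F_{q+2}N^2+O(N) . \]

Put $g_0=(1,0)$, $g_1=(0,1)$ and $g_{k+1}=g_{k-1}-g_k$. For
$0\leq k\leq q+1$ we have $b(g_k)=(-1)^kF_{k+1}$ and $b'(g_k)=F_{q+1-k}$,
where $F_0=0$. So the edges $e_k=\{g_{k-1},g_k\}$, for $1\leq k\leq q$,
separate $b$ and $b'$, and
\[ \mu_b(e_k)=F_k,\qquad \mu_{b'}(e_k)=F_{q+1-k} . \]
By central symmetry, the quadrangles are the edges that separate some two
rows. The kernels of the rows are spanned by $g_0+g_1$, $g_{q+1}$ and $g_1$.
These are corners of the ideal polygon formed by the $q+1$ Farey triangles
along the path $e_1,\dots,e_q$, so no other edge separates two of them. Thus
there are exactly $q$ quadrangles.

Define $v\in\Z^n$ by $v_i=j$ at the $j$-th copy of $b$ or $b'$, by $v_i=-j$
at the $j$-th copy of $-b$ or $-b'$, and by $v_i=0$ at the last two rows. Let
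$\beta=Av$. On the plane $\theta=v+Bz$, use the coordinates $y=b(z)$ and
$y'=b'(z)$. For the quadrangle $e_k$, the polynomials of Construction
\ref{construction} for the quadrants of $b$ and $-b$ are divisible by
\[ \prod_{j=1}^N\prod_{r=1}^{F_k}(y+j+r-\gamma)\qquad\text{and}\qquad
\prod_{j=1}^N\prod_{r=1}^{F_k}(y+j-r+\gamma') \]
respectively, where $\gamma,\gamma'$ are integers independent of $N$. Both
products are divisible by $G(y)^{F_k}$, where $G(y)=\prod_{C<j\leq N-C}(y+j)$
and $C$ is an integer that depends only on $q$. In the same way, the other
two polynomials are divisible by $G(y')^{F_{q+1-k}}$. Hence, for large $N$,
\[ \lambda_{e_k}(\beta)\geq F_kF_{q+1-k}(N-2C)^2 . \]
Theorem \ref{lower} now gives $\jump(\beta)\geq c_qF_{q+2}(N-2C)^2$. Together
with Theorem \ref{upper}, this shows that $\jump(\beta)/\vol(A)\to c_q$.
\end{proof}

\section{Examples and Final Remarks}
\label{examples}

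We first revisit the matrix of volume $9$ from \cite[Section 5]{Mat}, shown
here with a Gale diagram:
\[ A=\begin{pmatrix}1&1&1&1&1&1\\0&0&0&0&-2&1\\1&0&0&1&0&0\\1&0&2&0&1&1
\end{pmatrix},\qquad
B=\begin{pmatrix}-1&1\\-2&-1\\-1&-2\\1&-1\\1&1\\2&2\end{pmatrix} . \]
The standard basis is the only quadrangle, and $u_e=(1,0,0,1,2,4)$. By
Theorem \ref{lower}, the jump at $\beta$ is the colength of the ideal
generated by the entries of $A\theta-\beta$ and
\[ \theta_1,\qquad \theta_4,\qquad (\theta_2+1)(\theta_3+1),\qquad
(\theta_5-1)(\theta_6-2)(\theta_6-3) . \]
This is zero unless $\beta_3=0$. If $\beta_3=0$, the linear equations leave
one free variable $\tau=\theta_5$, and the jump is the degree of the greatest
common divisor of a quadratic and a cubic in $\tau$. For $\beta=(4,2,0,5)$
their roots are $1,\frac53$ and $1,0,\frac12$, so the rank is $10$. For
$\beta=(2,1,0,2)$ they are $1,1$ and $1,\frac12,1$, so the rank is $11$.
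These are the two values reported in \cite{Mat}. We also see that $11$ is the
largest rank for this matrix.

When $q\geq 2$, the inequality in Theorem \ref{lower} can be strict. The
monomial curve with exponents $0,1,4,5$ has two quadrangles, which account
for the exceptional parameters $(2,3)$ and $(2,7)$. By \cite{CDD}, the
parameters $(1,2)$ and $(1,3)$ are exceptional too. To detect them one needs
the whole module $W_\beta$ of Proposition \ref{dual}.

For given $q\geq 1$, we now know that
\[ 1\leq\max_\beta\,\jump(\beta)<c_q\vol(A), \]
and neither the $1$ nor the $c_q$ can be improved. Indeed, the curve with
exponents $0,1,q+2,q+3$ has $q+3$ minimal generators, and all its jumps equal
$1$ by \cite{CDD}.

The bound of Theorem \ref{upper} does not involve $n$, and the matrices that
approach it have $n\to\infty$. We have not determined the best constant when
$n$ is fixed as well. It would also be interesting to know the analogue of
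$c_q$ in codimension $3$, where the tree of quadrangles is no longer
available.

\end{document}
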